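\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\Advise}{\texttt{Advise}}
\newcommand{\Learn}{\texttt{Learn}}

\title{Optimal Regret for Learning with Experts in Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the optimal expected regret for online
learning with $n$ experts over $T$ days in $S$ words of space, when every queried
expert occupies a word. For an oblivious adversary and any $S$ between
$C\log n\log T$ and $n$, it is $\Theta(\min\{T,\sqrt{T(n/S+\log n)}\})$. This
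improves the bound $\tilde O(n^2T^{1/(1+\delta)})$ of \cite{ACNS23} for
$S=n^\delta$, and removes all the polylogarithmic factors from the bound
$\tilde O(\sqrt{nT/S})$ of \cite{PR23}. The algorithm also works with bandit
feedback, where it attains the minimax regret $O(\sqrt{nT})$ in $O(\log n\log T)$
words.
\end{abstract}

\section{Introduction}

How much does a learner lose by being unable to remember the past? The experts
problem is a basic setting in which to ask this. On each of $T$ days a learner
follows one of $n$ experts, and it hopes to do almost as well as the best of them.
Multiplicative weights update (MWU) has the optimal regret $O(\sqrt{T\log n})$,
but it keeps a counter for every expert.

The study of this problem in sublinear space began with Srinivas, Woodruff, Xu and
Zhou \cite{SWXZ22}. Peng and Zhang \cite{PZ23} gave the first such algorithm with
sublinear regret against an arbitrary oblivious adversary. Aamand, Chen, Nguyen and
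Silwal \cite{ACNS23} improved the regret to $\tilde O(n^2T^{1/(1+\delta)})$ in
space $\tilde O(n^\delta)$. Concurrently, Peng and Rubinstein \cite{PR23} obtained
$\tilde O(\sqrt{nT/S})$ in space $S\ge\mathrm{polylog}(nT)$. Very recently, Xing,
Wu, He, Guo and Shi \cite{XWHGS26} reported regret $\tilde O(\sqrt{nT})$ in
polylogarithmic space for a learner that sees only the loss of the expert it plays.

The last two bounds are tight up to polylogarithmic factors in $n$ and $T$. They
leave open whether such factors are a real cost of forgetting. We show that they are
not. With $O(\log n\log T)$ words beyond those that name its queries, a learner can
match, up to a constant factor, the worst-case regret of a learner with the same
number of queries and unlimited memory.

\subsection{Our Results}

We use the model of \cite{ACNS23}, described in Section~\ref{sec:prelim}. Loss
vectors $\ell_1,\dots,\ell_T\in[0,1]^n$ are fixed in advance. On day $t$ the
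algorithm queries a set of experts and plays one of them, $i_t$. Its regret is
$\sum_t\ell_t(i_t)-\min_i\sum_t\ell_t(i)$. Throughout, $n,T\ge2$, and the constants
in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless stated otherwise.

\begin{theorem}\label{thm:main}
There is a constant $C$ for which the following holds. If
$C\log n\log T\le S\le n$, there is an algorithm that uses $S$ words and has
expected regret
\[
O\Big(\sqrt{T\,(n/S+\log n)}\Big).
\]
If $\beta\in(0,1/2)$ and $C\log n\log T\log(1/\beta)\le S\le n$, there is an
algorithm that uses $S$ words and, with probability at least $1-\beta$, has regret
$O\big(\sqrt{T((n/S)\log(1/\beta)+\log n)}\big)$.
\end{theorem}

We deduce this from a statement that counts queries and space separately.

\begin{theorem}\label{thm:queries}
For every $q\in[n]$ there is an algorithm that queries at most $q$ experts per day,
uses $O(q+\log n\log T)$ words, and has expected regret
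$O(\sqrt{T(n/q+\log n)})$. In particular, regret $O(\sqrt{nT})$ is achievable with
bandit feedback ($q=1$) in $O(\log n\log T)$ words.
\end{theorem}

An algorithm with $S$ words makes at most $S$ queries per day, so the following
lower bound applies to both theorems. It follows from known arguments, and we
include a proof for completeness.

\begin{theorem}\label{thm:lower}
Consider any algorithm that queries at most $q\le n$ experts per day, with no limit
on space. On some loss sequence its expected regret is
$\Omega(\min\{T,\sqrt{T(n/q+\log n)}\})$. If $n/q\ge2048$, $\beta<1/64$ and
$T\ge(n/q)\log(1/\beta)$, then on some loss sequence its regret is
$\Omega(\sqrt{T(n/q)\log(1/\beta)})$ with probability greater than $\beta$.
\end{theorem}

For example, take the setting of the main theorem of \cite{ACNS23}: space
$n^\delta$ for a fixed $\delta\in(0,1)$, and $n\le T\le n^{O(1)}$. The optimal
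regret is then $\Theta(\sqrt{n^{1-\delta}T})$ in expectation, and
$\Theta(\sqrt{n^{1-\delta}T\log T})$ with probability $1-1/\mathrm{poly}(T)$.

Our results do not determine the optimal regret when $S=o(\log n\log T)$. In
particular, we do not know whether $O(1)$ words suffice for regret $O(\sqrt{nT})$.
Remark~\ref{rem:small} states what our algorithm gives in this range.

\section{Technical Overview}

In this section we mostly consider $q=1$ and put $H\approx\sqrt{T/n}$. The target
regret is then $T/H+nH$.

\subsection{The stay-or-evict argument of earlier work}

The algorithms of \cite{PZ23,ACNS23,PR23} keep a small pool of experts, add random
experts to it, and evict those that seem unnecessary. Their analyses ask what would
happen if the best expert $i^*$ were added at a given time. If it would be evicted,
other experts in the pool must be doing well. If it would stay, then this is a
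chance to find it, and not many such chances are missed. We ask the same question.
The difference is that our eviction rule is required to do much less.

\subsection{Recovering a constant fraction of the regret}

Suppose we are given a \emph{reference} algorithm, whose choices we cannot
influence and whose regret is $G$. We aim only for regret $(1-c)G+O(T/H+nH)$, where
$c>0$ is a small constant. For this it is enough to beat the reference by
$\Omega(G)$.

We use a \emph{ladder} of $O(\log n)$ tiers, each holding one candidate. At a rate
of about $1/H$ per day, a random expert applies to the bottom tier, and is admitted
if that tier is vacant. A counter follows its advantage over the reference. It is
dropped when the counter is not positive, and moves up when the counter reaches $H$.
Each higher tier asks for a constant factor more advantage, and the top tier asks
for about $nH$. A candidate that moves up displaces the older candidate in its way.

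Three observations drive the analysis. First, the bottom tier is usually vacant,
because an expert and a counter value together determine the admission time.
Second, there are $\Omega(G)$ admission times from which $i^*$ would climb the whole
ladder unless it were displaced. Third, a candidate that displaces $i^*$ has just
gained, within the lifetime of $i^*$, a constant fraction of what $i^*$ gained. So
either $i^*$ reaches the top often, or other candidates gain $\Omega(G)$ on disjoint
intervals. In both cases we beat the reference by $\Omega(G)$ by following the
ladder's occupants at the right times.

\subsection{Avoiding logarithmic losses}

Higher tiers measure larger advantages, so they tolerate more noise. We probe tier
$r$ on a $\Theta(4^{-r})$ fraction of the days, and ask it to measure an advantage
of $\Theta(8^rH)$. Error probabilities and tracking costs then form convergent
series, and we never pay for a union bound over days. Probing is also cheap under
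bandit feedback: a candidate can lose in one tier only what it has already won in
the tier below. When $q>1$ we use many bottom tiers and merge them along a binary
tree, so that the space is $O(q+\log n)$.

\subsection{Bootstrapping}

We stack $O(\log T)$ ladders, each serving as the reference for the next. The error
of a ladder is multiplied by $1-c$ in every later ladder. Earlier ladders can
therefore make do with geometrically fewer days and queries, and the whole stack has
the error of its last ladder, up to a constant factor.

\section{Related Works}

\paragraph{Comparison with \cite{PZ23}, \cite{ACNS23} and \cite{PR23}}
We take the stay-or-evict question from \cite{PZ23}. Forwarding experts up a
hierarchy appears in \cite{ACNS23} and \cite{PR23}. Their hierarchies are indexed by
time, whereas ours is indexed by measured advantage. From \cite{PR23} we also take
two principles: an eviction may be paid for by several other experts on different
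intervals, and maintaining the pool should be separated from deciding whom to
follow. That paper keeps the presence of $i^*$ from influencing its own eviction by
randomized filtering. We do so by letting only newer candidates displace older ones.
Our lower bound uses the fact that queries occupy space. For algorithms that may
read all $n$ losses each day, \cite{SWXZ22} prove a lower bound of
$\Omega(\sqrt{nT/B})$ with $B$ bits. In that model a gap of $O(\sqrt{\log(nT)})$
remains.

\paragraph{Bandits and limited advice}
With $\Theta(n)$ words, the minimax bandit regret is $\Theta(\sqrt{nT})$
\cite{ACFS02,AB09}. With $q$ queries, \cite{SBCA14} give an upper bound of
$O(\sqrt{(n/q)T\log n})$ and a lower bound of $\Omega(\sqrt{nT/q})$. Adversarial
bandits in sublinear space were introduced in \cite{XZ21}. In polylogarithmic space,
Braverman, Garg, Wang, Woodruff and Zhou \cite{BGWWZ26} obtained
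$\tilde O(\sqrt{nT})$ with two queries and $\tilde O(nT^{2/3})$ with one. They
decouple exploration from the choice of whom to follow, as we do. Brukhim,
Cesa-Bianchi and Ciliberto \cite{BCC26} improved the one-query bound to
$\tilde O(n^{1/3}T^{2/3})$, and \cite{XWHGS26} improved it to $\tilde O(\sqrt{nT})$,
with a proof checked in Lean. The last of these works already has the idea of
charging exploration to an independent reference learner that is run recursively on
a small random fraction of the days, which we use in Section~\ref{sec:boot}. Its
proof builds on the algorithm of \cite{PR23}. Ours uses the ladder instead, which is
what allows us to remove the logarithmic factors.

\paragraph{Other ideas used}
Our counters are sequential tests. Letting an arm spend a budget that it has
accumulated is familiar from streaming algorithms for stochastic bandits
\cite{AW20}. To follow the ladder's occupants we use online gradient descent
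\cite{Zin03}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Query Model}
On day $t$ the algorithm chooses a set $E_t\subseteq[n]$ and an expert $i_t\in E_t$.
It then learns $\ell_t(i)$ for all $i\in E_t$ and suffers $\ell_t(i_t)$.

\paragraph{Memory/Space Model}
Space is measured in words of $O(\log(nT))$ bits, and each member of $E_t$ takes up
a word. Fresh random bits are free, and we never read one twice. Drawing from a
distribution determined by the current state counts as an elementary operation.

\paragraph{Adversary Model}
The adversary is oblivious, so we fix the loss sequence. We may assume that the
losses are in $\{0,1\}$. Indeed, the algorithm can replace each loss it sees by an
independent random bit with that mean. This changes its regret against any fixed
expert by a martingale with bounded increments, whose expected absolute value is
$O(\sqrt T)$.

\paragraph{Other Notation}
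Logarithms are natural and $x^+=\max\{x,0\}$. An \emph{adviser} is a possibly random
sequence $X=(X_t)$ of experts, and a single expert is identified with a constant
sequence. We write $\ell(X)$ for the sequence $(\ell_t(X_t))_t$, $L_I(X)$ for its
sum over an interval $I$, and $L(X)$ for its sum over all days.

\begin{lemma}[MWU guarantee \cite{AHK12,CL06}]\label{lem:mwu}
Consider $k$ options with losses $\ell_t\in[0,1]^k$ over $N$ days, and let
$\eta\in(0,1]$. Let $\mu_t$ be the distribution with
$\mu_t(u)\propto\exp(-\eta\sum_{s<t}\ell_s(u))$. For every option $u$,
\[
\sum_t\big(\langle\mu_t,\ell_t\rangle-\ell_t(u)\big)\le\frac{\log k}{\eta}+\eta N.
\]
With $\eta$ tuned, sampling from $\mu_t$ on a fixed loss sequence gives regret
$O(\sqrt{N\log(k/\beta)})$ with probability at least $1-\beta$.
\end{lemma}

We also use the basic inequality of online gradient descent. If $\Pi$ is the
Euclidean projection onto a closed convex set containing $u$, then
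\begin{equation}\label{eq:ogd}
\|\Pi(x-\gamma d)-u\|^2\le\|x-u\|^2-2\gamma\langle x-u,d\rangle+\gamma^2\|d\|^2.
\end{equation}
For a real sequence $\alpha=(\alpha_1,\dots,\alpha_N)$ write
$\alpha(I)=\sum_{t\in I}\alpha_t$. For $b>0$ define the \emph{excess}
\[
\exc_b(\alpha)=\max_{\mathcal I}\sum_{I\in\mathcal I}\big(\alpha(I)-b\big),
\]
where $\mathcal I$ ranges over all families of disjoint intervals of $[N]$,
including the empty family. The excess is nonnegative, and
$\exc_{b+b'}(\alpha+\alpha')\le\exc_b(\alpha)+\exc_{b'}(\alpha')$. The next lemma
controls noise on intervals that are chosen after the noise is known.

\begin{lemma}\label{lem:exc}
If $\xi_1,\dots,\xi_N$ are martingale differences with $\E\xi_t^2\le\nu$, then
$\E\,\exc_b(\xi)\le N\nu/(2b)$.
\end{lemma}

\begin{proof}
Let $x_1=0$, and let $x_{t+1}$ be the projection of $x_t+\xi_t/b$ onto $[0,1]$. By
\eqref{eq:ogd}, for $u\in\{0,1\}$ and any interval $I$ starting at $s$,
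\[
\sum_{t\in I}(u-x_t)\xi_t\le\frac b2(x_s-u)^2+\frac1{2b}\sum_{t\in I}\xi_t^2.
\]
Given $\mathcal I$, apply this with $u=1$ to its intervals and with $u=0$ to the
gaps they leave. The first term on the right is at most $b/2$, and it vanishes for a
gap starting at $s=1$. Every other gap follows an interval of $\mathcal I$. Summing
gives $\exc_b(\xi)\le\sum_tx_t\xi_t+\frac1{2b}\sum_t\xi_t^2$, and the first sum has
mean zero.
\end{proof}

\section{Algorithm}\label{sec:ladder}

This section describes one ladder. It runs for $N$ days on fixed binary losses. It
also receives a \emph{fixed} adviser $a$, the reference, and sees $a_t$ at the start
of day $t$. Its parameters are integers $w\in[n]$ and $H\ge1$. Each day it calls
\Advise{} (Algorithm~\ref{alg:advise}), which outputs an expert $b_t$, and then
\Learn{} (Algorithm~\ref{alg:learn}), which queries at most $w$ experts. It need not
query $b_t$, and it need not know $N$.

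\begin{algorithm}[ht]
\caption{\Advise}\label{alg:advise}
\textbf{Input:} The reference expert $a_t$ \qquad \textbf{Output:} An expert $b_t$
\begin{algorithmic}[1]
\For{$r=R,R-1,\dots,0$ and each node $v$ in tier $r$}
  \State $X_v^0\gets a_t$
  \State For $z=1,2$: $X_v^z\gets$ the expert in cell $z$ of $v$, or $a_t$ if that cell is empty
  \State $X_v^3\gets M_{\mathrm{parent}(v)}$, or $a_t$ if $r=R$
  \State Draw $z$ from $x_v$ and set $M_v\gets X_v^z$
\EndFor
\State Draw $u\in[w]$ with probability proportional to $e^{-D_u/H}$ and \Return $b_t=M_{(0,u)}$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\Learn}\label{alg:learn}
\begin{algorithmic}[1]
\State Draw a \emph{probe} $\pi_t$, equal to $(r,z)$ with probability $p_r$ for each
$0\le r\le R$ and $0\le z\le3$, and equal to $\star$ with the remaining probability $p_\star$
\If{$\pi_t=\star$}
  \State For each $u\in[w]$, query $M_{(0,u)}$ and add its loss to $D_u$
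\Else{} (say $\pi_t=(r,z)$)
  \For{each node $v$ in tier $r$}
    \State Query $X_v^z$ and let $y\in\{0,1\}$ be its loss
    \State $x_v\gets\mathrm{round}_r\big(\Pi(x_v-\tfrac{64}{h_r}\,y\,\mathbf e_z)\big)$
    \State If $z=0$, add $y$ to the counter of each candidate in $v$
    \State If $z\in\{1,2\}$, subtract $y$ from the counter of the candidate in cell $z$ of $v$, if any
  \EndFor
\EndIf
\State Drop and promote candidates, and resolve collisions\label{line:move}
\State Draw applicants and admit them to vacant entry cells\label{line:admit}
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Description}

\paragraph{Parameters}
Partition the experts into $w$ groups of size at most $m=\lceil n/w\rceil$. Put
\[
\lambda=\frac1{16mH},\qquad p_r=\frac{4^{-r}}8,\qquad h_r=2^rH,\qquad
B_r=\frac{h_r}{p_r}=8^{r+1}H.
\]
Let $R$ be the least integer with $B_R\ge1/\lambda$. Then $1\le R=O(\log n)$ and
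$B_R\le128mH$. Since $4\sum_rp_r\le2/3$, we have $p_\star\ge1/3$.

\paragraph{Nodes and cells}
For $0\le r\le R$, tier $r$ consists of the nodes $(r,u)$ with
$1\le u\le\lceil w/2^r\rceil$. Each node has two \emph{cells}, numbered $1$ and $2$.
For $r<R$, the parent of $(r,u)$ is $(r+1,\lceil u/2\rceil)$. The node $(r,u)$
\emph{feeds} cell $1$ of its parent if $u$ is odd, and cell $2$ if $u$ is even. Thus
a cell is fed by at most one node. In tier $0$ only cell $1$ is used, and we call it
an \emph{entry cell}. A cell holds at most one \emph{candidate}, which consists of
an expert, an integer counter and, above tier $0$, a timestamp. Different candidates
may be copies of the same expert. All cells start empty.

\paragraph{Prediction (Algorithm~\ref{alg:advise})}
Each node $v$ keeps a distribution $x_v$ over its four inputs $X_v^0,\dots,X_v^3$,
initially the unit vector $\mathbf e_0$. In the update of $x_v$, $\Pi$ is the
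projection onto the probability simplex. The map $\mathrm{round}_r$ returns a point
of the simplex whose coordinates are multiples of $h_r^{-2}$, moving each coordinate
by at most $h_r^{-2}$. The integers $D_u$ start at $0$. We regard $X_v^z$ and $M_v$
as advisers.

\paragraph{Moving candidates (line~\ref{line:move} of Algorithm~\ref{alg:learn})}
The first two rules below are applied to all candidates at once, and then the third.
\begin{enumerate}
\item A candidate in tier $0$ is \emph{dropped} if its counter is at most $0$. A
candidate in tier $r\ge1$ is dropped if its counter is $-h_{r-1}$.
\item A candidate in tier $r$ whose counter is $h_r$ leaves its cell. If $r=R$ it is
discarded. Otherwise it moves to the cell that its node feeds, with its counter
reset to $0$. A candidate that leaves $(0,u)$ in this way on day $t$ receives the
permanent timestamp $(t,u)$.
\item If a cell now contains several candidates, the one with the lexicographically
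largest timestamp stays. The others are \emph{displaced} and discarded.
\end{enumerate}
If a candidate enters a cell of a node $v$ in tier $r$ at the end of day $s$, and
leaves it by rule 2 on day $t$, we call the interval $(s,t]$ a \emph{pass} at $v$.
Its \emph{value} is $B_r$.

\paragraph{Admitting candidates (line~\ref{line:admit} of Algorithm~\ref{alg:learn})}
An entry cell is \emph{vacant at time $t$} if it is empty after
line~\ref{line:move} on day $t$. Each node $(0,u)$ independently draws at most one
\emph{applicant}, each expert of group $u$ being drawn with probability $\lambda$.
If the entry cell is vacant, the applicant is admitted with counter $0$. This step
is also carried out at time $0$, before the first day, when all cells are vacant.

\subsection{Analysis of the ladder}

\begin{lemma}\label{lem:space}
The ladder stores $O(w+\log n)$ numbers of $O(\log(nNH))$ bits each.
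\end{lemma}

\begin{proof}
There are at most $2w+R+1$ nodes. Each stores $O(1)$ expert names, counters,
timestamps and multiples of $h_r^{-2}$ in $[0,1]$, and $h_r\le128nH$. The $w$
integers $D_u$ are at most $N$.
\end{proof}

The rest of the section proves the following guarantee.

\begin{theorem}\label{thm:ladder}
Let $c=1/512$ and $\err=N/H+H(n/w+\log n)$.
\begin{enumerate}
\item[(a)] For every expert $i^*$,
$\ \E\,(L(b)-L(i^*))^+\le(1-c)\,(L(a)-L(i^*))^++O(\err)$.
\item[(b)] If $w=1$, the ladder queries a single expert $Q_t$ on day $t$, and
$\E L(Q)\le L(a)+O(\err)$.
\end{enumerate}
\end{theorem}

\paragraph{Notation}
Fix $i^*$, let $u^*$ be its group, and put $G=L(a)-L(i^*)$. Let $v_0=(0,u^*)$, and
let $v_{r+1}$ be the parent of $v_r$. Let $V$ be the largest total value of a family
of pairwise disjoint passes at the nodes $v_0,\dots,v_R$. For an expert $i$ and
$z\in\{1,2\}$, define
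\[
W^i_{r,z}(t)=\sum_{s\le t}\Big(\one[\pi_s=(r,0)]\,\ell_s(a_s)
-\one[\pi_s=(r,z)]\,\ell_s(i)\Big).
\]
This walk has steps in $\{-1,0,1\}$ and depends only on the probes $\pi$. A copy of
$i$ that enters cell $z$ of a node in tier $r$ at the end of day $s$ has counter
$W^i_{r,z}(t)-W^i_{r,z}(s)$ on day $t$, for as long as it stays there.

The candidates are unaffected by the random choices made in \Advise. Once $\pi$ is
fixed, we have the following two facts.
\begin{itemize}
\item[(F1)] The history of an entry cell is determined by its own applicants.
\item[(F2)] The history of a candidate after it leaves tier $0$ is determined by its
own expert and timestamp, together with the experts and timestamps of the candidates
whose timestamps are larger.
\end{itemize}
Fact (F2) follows by induction from the largest timestamp down, because only a
larger timestamp can displace a candidate.

\begin{lemma}\label{lem:vacant}
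For every $\pi$ and $t$, the entry cell of $v_0$ is vacant at time $t$ with
probability at least $15/16$, conditionally on $\pi$.
\end{lemma}

\begin{proof}
Suppose that the cell holds a copy of $i$, admitted at time $s<t$, with counter $k$.
Then $1\le k<H$, and the counter was positive on all days in $(s,t]$. So $s$ is the
last time before $t$ at which $W^i_{0,1}$ equals $W^i_{0,1}(t)-k$. Hence $(i,k)$
determines $s$, and there are at most $mH$ possible pairs $(i,s)$. For each of them,
$i$ applies at time $s$ with probability $\lambda$. Finally, $mH\lambda=1/16$.
\end{proof}

The next lemma is the core of the proof. It shows that if the reference has large
regret, then the ladder contains valuable passes.

\begin{lemma}\label{lem:passes}
Let $\Delta=10^5/H$. If $G\ge2\Delta N+64B_R$, then $\E\min\{V,G\}\ge G/256$.
\end{lemma}

\begin{proof}
Since $G\le N$, the hypothesis implies $\Delta\le1/2$. Put
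$G(t)=L_{[t]}(a)-L_{[t]}(i^*)$ and $Y(t)=G(t)-\Delta t$. For $0\le y<Y(N)$ define
\[
\sigma(y)=\max\{t\in\{0,\dots,N\}:Y(t)\le y\},\qquad
\Gamma_y(t)=G(t)-G(\sigma(y)).
\]
These quantities are not random, and $\sigma$ is nondecreasing. The increments of
$Y$ are at most $1$, so $y-1<Y(\sigma(y))\le y$. For all $t\ge\sigma(y)$ we have
\begin{equation}\label{eq:gamma}
\Gamma_y(t)\ge\Delta\,(t-\sigma(y))\ge0
\qquad\text{and}\qquad\Gamma_y(t)\ge Y(t)-y.
\end{equation}
Let $\Lambda=\lfloor(Y(N)-4B_R)/(4B_0)\rfloor$, and call the numbers
$0,4B_0,\dots,4B_0(\Lambda-1)$ \emph{checkpoints}. Every checkpoint $y$ satisfies
$y+4B_0+4B_R\le Y(N)$. Using $B_0=8H$ and $G/2+32B_R\le Y(N)\le G$, we get
\begin{equation}\label{eq:Lambda}
1/\lambda\le G/64\le H\Lambda\le G/32.
\end{equation}

\paragraph{Step 1: most checkpoints are accurate.}
Let $z_0=1$, and for $r\ge1$ let $z_r$ be the cell of $v_r$ fed by $v_{r-1}$. Write
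$W_r=W^{i^*}_{r,z_r}$ and
$\widehat\Gamma_{y,r}(t)=(W_r(t)-W_r(\sigma(y)))/p_r$. Call a checkpoint $y$
\emph{accurate} if
\begin{equation}\label{eq:accurate}
|\widehat\Gamma_{y,r}(t)-\Gamma_y(t)|\le\tfrac1{100}\big(B_r+\Gamma_y(t)\big)
\qquad\text{for all $0\le r\le R$ and all $t\ge\sigma(y)$.}
\end{equation}
The increments of $W_r$ are independent. The $t$-th has mean $p_r(G(t)-G(t-1))$ and
second moment at most $2p_r$. Let $\theta=\Delta/200$. Since $e^x\le1+x+x^2$ for
$|x|\le1$, both of the processes
\[
\exp\Big(\pm\theta p_r\big(\widehat\Gamma_{y,r}(t)-\Gamma_y(t)\big)
-2p_r\theta^2(t-\sigma(y))\Big),\qquad t\ge\sigma(y),
\]
are supermartingales starting at $1$. By \eqref{eq:gamma},
$2p_r\theta^2(t-\sigma(y))\le\theta p_r\Gamma_y(t)/100$. So if
\eqref{eq:accurate} fails in tier $r$, one of the two processes exceeds
$\exp(\theta h_r/100)=\exp(5\cdot2^r)$. By the maximal inequality for nonnegative
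supermartingales, $y$ is accurate with probability at least
$1-\sum_r2e^{-5\cdot2^r}\ge0.9$.

\paragraph{Step 2: an accurate checkpoint gives $H$ starts.}
In Steps 2--4 we condition on $\pi$. Let $y$ be accurate. At time
$\sigma(y+4B_0)$ we have $\Gamma_y>4B_0-1\ge3B_0$ by \eqref{eq:gamma}, and hence
$\widehat\Gamma_{y,0}\ge2B_0$. So the walk $W_0(t)-W_0(\sigma(y))$,
$t\ge\sigma(y)$, first reaches $2H$ at some time $t'\le\sigma(y+4B_0)$. For each
$k\in\{0,\dots,H-1\}$, consider the last time $s\in[\sigma(y),t')$ at which this
walk equals $k$. We call these $H$ times the \emph{starts} of $y$. They lie in
$[\sigma(y),\sigma(y+4B_0))$, so different checkpoints have different starts.

Imagine that a copy of $i^*$ is admitted at the start $s$ corresponding to $k$. The
walk stays above $k$ on $(s,t']$, so the copy is not dropped from tier $0$. It moves
up on the first day $\tau_0=\tau_0(s)>s$ on which the walk equals $k+H$. Then
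$\widehat\Gamma_{y,0}(\tau_0)\le2B_0$, and \eqref{eq:accurate} gives
$\Gamma_y(\tau_0)\le3B_0$.

We claim that, unless it is displaced, the copy completes a pass in each tier
$r=1,\dots,R$, ending on a day $\tau_r\le N$, and that
\begin{equation}\label{eq:climb}
\Gamma_y(t)\le3B_r\qquad\text{for }\tau_{r-1}\le t\le\tau_r.
\end{equation}
By induction, $\Gamma_y(\tau_{r-1})\le3B_{r-1}=\frac38B_r$. Then
\eqref{eq:accurate} gives $\widehat\Gamma_{y,r}(\tau_{r-1})\le0.39B_r$. It also
gives $\widehat\Gamma_{y,r}(t)\ge-0.01B_r$ for all $t\ge\sigma(y)$. The counter in
tier $r$ equals $p_r(\widehat\Gamma_{y,r}(t)-\widehat\Gamma_{y,r}(\tau_{r-1}))$, so
it is always at least $-0.4h_r>-h_{r-1}$. Thus the copy is not dropped. As long as
the counter is at most $h_r$, we have $\widehat\Gamma_{y,r}(t)\le1.39B_r$ and
therefore $\Gamma_y(t)\le3B_r$. But $\Gamma_y(N)\ge Y(N)-y\ge4B_R$, so the counter
must reach $h_r$. This proves the claim.

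\paragraph{Step 3: starts from which $i^*$ would reach the top.}
For a start $s$, define its \emph{trial run} to use the same probes and applicants
as the actual run, except that at the end of day $s$ the content of the entry cell
of $v_0$ is replaced by a new copy of $i^*$. Call $s$ \emph{viable} if this copy is
never displaced in the trial run. Consider three events:
\begin{enumerate}
\item[(i)] the entry cell of $v_0$ is vacant at time $s$ in the actual run;
\item[(ii)] the applicant at $v_0$ at time $s$ is $i^*$;
\item[(iii)] $s$ is viable.
\end{enumerate}
Event (i) depends only on the applicants at $v_0$ before time $s$. By (F1) and
(F2), event (iii) depends only on the applicants at other nodes and on those at
$v_0$ at times $\ge\tau_0>s$. So the three events are independent given $\pi$.

Let $F$ be the number of viable starts, and let $Z$ be the number of starts for
which all three events occur. By Lemma~\ref{lem:vacant},
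\begin{equation}\label{eq:Z}
\E Z\ge\tfrac{15}{16}\lambda\,\E F.
\end{equation}
When (i) and (ii) occur, the trial run is the actual run. So each start counted by
$Z$ yields its own pass in cell $z_R$ of $v_R$. Passes in a single cell are
disjoint, and hence $V\ge ZB_R\ge Z/\lambda$.

\paragraph{Step 4: starts from which $i^*$ would be displaced.}
Call a start $s$ \emph{clear} if the entry cell of $v_0$ is vacant at time
$\tau_0(s)$ in the actual run. Given $\pi$, this has probability at least $15/16$.
If $s$ is clear, then that cell is vacant at time $\tau_0$ in both the actual run
and the trial run, and it behaves identically in the two from then on. The other
entry cells behave identically throughout. So the two runs have the same candidates
with timestamps larger than $(\tau_0,u^*)$. By (F2), these candidates complete the
same passes in both runs.

Suppose that $s$ is a start of $y$ that is clear but not viable. In the trial run,
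the copy of $i^*$ is displaced from cell $z_r$ of $v_r$, for some $r\ge1$, on a day
$t\in[\tau_{r-1},\tau_r]$. The candidate that displaces it has a larger timestamp,
and reached this cell by completing a pass $I$ at $v_{r-1}$ no later than day $t$.
We claim that $I\subseteq(\tau_0,t]$. If $r\ge2$, the pass began after that
candidate left tier $0$, which happened on day $\tau_0$ or later. If $r=1$, that
candidate left the entry cell of $v_0$ after the copy of $i^*$ did, so it was
admitted at time $\tau_0$ or later. This proves the claim.

By the first paragraph of this step, $I$ is also a pass in the actual run. By
\eqref{eq:gamma} and \eqref{eq:climb}, $Y(t)\le y+3B_r=y+24B_{r-1}$, so
$t\le\sigma(y+24B_{r-1})$. Say that a checkpoint $y$ is \emph{covered} if, for some
$r<R$, the actual run has a pass at $v_r$ contained in
$(\sigma(y),\sigma(y+24B_r)]$. We have shown that a checkpoint with a clear,
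non-viable start is covered.

Let $U$ be the number of covered checkpoints. Repeatedly take the smallest remaining
covered checkpoint $y$, select its pass, say at $v_r$, and remove all checkpoints in
$[y,y+24B_r)$. The selected passes are disjoint because $\sigma$ is nondecreasing. A
pass of value $B_r$ removes at most $6B_r/B_0$ checkpoints. Hence
$V\ge UB_0/6\ge HU$.

\paragraph{Step 5: combining the cases.}
Every start is viable, or is not clear, or belongs to a covered checkpoint. The
expected number of clear starts is at least $\frac{15}{16}\cdot0.9H\Lambda$, so
$\E[F+HU]$ is at least this much. Put $V'=(Z/\lambda+HU)/2$. Then $V'\le V$, and by
\eqref{eq:Z},
\[
\E V'\ge\tfrac12\big(\tfrac{15}{16}\big)^2\cdot0.9H\Lambda\ge\tfrac38H\Lambda.
\]
Given $\pi$, the variable $Z$ is at most the number of starts at which (ii) occurs.
That number is binomial, with at most $H\Lambda$ trials of probability $\lambda$.
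Thus $\E(Z/\lambda)^2\le(H\Lambda)^2+H\Lambda/\lambda\le2(H\Lambda)^2$ by
\eqref{eq:Lambda}. As $U\le\Lambda$, it follows that $\E(V')^2\le2(H\Lambda)^2$. Now
apply the inequality $\min\{x,g\}\ge x-x^2/(4g)$ with $x=V'$ and $g=4H\Lambda\le G$:
\[
\E\min\{V,G\}\ge\tfrac38H\Lambda-\tfrac18H\Lambda\ge G/256.\qedhere
\]
\end{proof}

It remains to show that the output $b$ collects a constant fraction of $V$. We begin
with a single node.

\begin{lemma}\label{lem:node}
For every node $v$ in tier $r$ and every $z\in\{0,1,2,3\}$,
\[
\E\,\exc_{B_r/32}\big(\ell(M_v)-\ell(X_v^z)\big)=O(N/h_r).
\]
\end{lemma}

\begin{proof}
Let $x_t$ be the value of $x_v$ at the start of day $t$. Let $\chi_t$ indicate that
$\pi_t$ is a probe of tier $r$. If $\pi_t=(r,z')$, let $d_t$ be $\mathbf e_{z'}$
times the loss of $X_v^{z'}$ on day $t$, and otherwise let $d_t=0$. Rounding a point
$x$ of the simplex to $x'$ increases its squared distance to $\mathbf e_z$ by at most
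$\|x'-x\|_\infty\|x'+x-2\mathbf e_z\|_1\le4h_r^{-2}$. So \eqref{eq:ogd}, with
$\gamma=64/h_r$, gives for every interval $I$
\[
\sum_{t\in I}\langle x_t-\mathbf e_z,d_t\rangle
\le\frac1\gamma+\Big(\frac\gamma2+\frac2{\gamma h_r^2}\Big)\chi(I)
\le\frac{h_r}{64}+\frac{33\,\chi(I)}{h_r}.
\]
Put $\alpha_t=\langle x_t-\mathbf e_z,d_t\rangle/p_r$. Since $\E\chi_t=4p_r$, we
obtain $\E\,\exc_{B_r/64}(\alpha)\le132N/h_r$.

Given the past and the four inputs of $v$ on day $t$, the mean of $d_t/p_r$ is the
vector of losses of these inputs. The mean loss of $M_v$ is the inner product of
that vector with $x_t$. Hence $\xi=\ell(M_v)-\ell(X_v^z)-\alpha$ is a martingale
difference sequence, with second moments $O(1/p_r)$. By Lemma~\ref{lem:exc},
$\E\,\exc_{B_r/64}(\xi)=O(N/(p_rB_r))=O(N/h_r)$. Adding the two bounds proves the
lemma.
\end{proof}

\begin{lemma}\label{lem:collect}
There is a random variable $\Xi\ge0$ with $\E\Xi=O(\err)$ and
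$L(b)\le L(a)-V/2+\Xi$.
\end{lemma}

\begin{proof}
For $0\le r\le R$ and $0\le z\le3$, put
$\alpha^{r,z}=\ell(M_{v_r})-\ell(X_{v_r}^z)$. For $z\in\{1,2\}$ put also
\[
\xi^{r,z}_t=\Big(\frac{\one[\pi_t=(r,0)]}{p_r}-1\Big)\ell_t(a_t)
-\Big(\frac{\one[\pi_t=(r,z)]}{p_r}-1\Big)\ell_t\big((X_{v_r}^z)_t\big).
\]
These are martingale differences with second moments $O(1/p_r)$. Let $\Xi_1$ be the
sum over $r$ of the excesses $\exc_{B_r/32}$ of the four sequences $\alpha^{r,z}$
and the two sequences $\xi^{r,z}$. By Lemmas~\ref{lem:exc} and~\ref{lem:node},
$\E\Xi_1=\sum_rO(N/h_r)=O(N/H)$.

Let $I$ be a pass in cell $z$ of $v_r$. The counter rises by $h_r$ during $I$, which
means that $L_I(X_{v_r}^z)-L_I(a)=\xi^{r,z}(I)-B_r$. Since
$X^3_{v_{r'}}=M_{v_{r'+1}}$ for $r'<R$, we get
\begin{equation}\label{eq:chain}
L_I(M_{v_0})-L_I(a)=\sum_{r'<r}\alpha^{r',3}(I)+\alpha^{r,z}(I)+\xi^{r,z}(I)-B_r.
\end{equation}
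Choose a family of disjoint passes of total value $V$. Sum \eqref{eq:chain} over the
family, and add $L_J(M_{v_0})-L_J(a)=\alpha^{0,0}(J)$ for each gap $J$ that the
family leaves in $[N]$. In the result, each of the sequences above is summed over a
family of disjoint intervals. A sequence of tier $r'$ therefore contributes at most
its excess, plus $B_{r'}/32$ for each interval on which it is used. Charge each gap
to the pass preceding it, if there is one. A pass at $v_r$ is then charged at most
$\frac1{32}(\sum_{r'\le r}B_{r'}+B_r+B_0)\le B_r/2$. Hence
\[
L(M_{v_0})\le L(a)-V/2+B_0/32+\Xi_1.
\]

Finally we compare $b$ with $M_{v_0}$. Let $\mu_t$ be the distribution of $u$ in the
last line of \Advise{} on day $t$. Let $g_t$ be the $\mu_t$-average of the losses of
the advisers $M_{(0,u)}$ on that day, minus the loss of $M_{v_0}$.
Lemma~\ref{lem:mwu}, applied to the days with $\pi_t=\star$, gives
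$\sum_t\one[\pi_t=\star]g_t\le H\log w+N/H$. The difference between
$L(b)-L(M_{v_0})$ and $\sum_t\one[\pi_t=\star]g_t/p_\star$ is a martingale with
bounded increments. Its expected absolute value is $O(\sqrt N)=O(N/H+H)$. So
$\Xi_2=(L(b)-L(M_{v_0}))^+$ has mean $O(\err)$, and we take
$\Xi=B_0/32+\Xi_1+\Xi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
(a) By Lemma~\ref{lem:collect}, $(L(b)-L(i^*))^+\le(G-V/2)^++\Xi$. If the hypothesis
of Lemma~\ref{lem:passes} fails, then $G^+=O(N/H+mH)=O(\err)$ and we are done.
Otherwise $(G-V/2)^+\le G-\frac12\min\{V,G\}$, whose mean is at most $(1-c)G$.

(b) When $w=1$, the only nodes are $v_0,\dots,v_R$. Each probe is independent of the
past and of that day's advice, so
\[
\E L(Q)-L(a)=p_\star\,\E[L(M_{v_0})-L(a)]
+\sum_{r=0}^R\sum_{z=0}^3p_r\,\E[L(X_{v_r}^z)-L(a)].
\]
The terms with $z=0$ vanish. Lemma~\ref{lem:node} with $z=0$ gives
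$\E[L(M_{v_r})-L(a)]\le B_r/32+O(N/h_r)$. So the first term and the terms with $z=3$
add up to at most $\sum_rO(h_r+N/h_r)=O(h_R+N/H)=O(\err)$.

For $z\in\{1,2\}$, the quantity $p_r(\ell_t(a_t)-\ell_t((X_{v_r}^z)_t))$ is the
conditional mean of the change on day $t$ of the counter in cell $z$ of $v_r$. Both
are zero if the cell is empty. So the remaining terms add up to minus the expected
total change of all counters, not counting resets. A candidate that never leaves
tier $0$ contributes at least $-1$ to this total. A candidate whose last tier is
$r\ge1$ contributes at least $h_0+\dots+h_{r-1}-h_{r-1}\ge0$. The expected number of
admissions before time $N$ is at most $Nm\lambda\le N/H$, and this completes the
proof.
\end{proof}

\section{Bootstrapping}\label{sec:boot}

We now stack ladders. Given $q$, put $q'=\max\{1,q-1\}$ and
\[
\rho=\sqrt{T(n/q'+\log n)},\qquad\varphi=\sqrt{1-c/2},\qquad
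K=\Big\lceil\frac{\log T}{\log\varphi^{-2}}\Big\rceil=O(\log T).
\]
For $0\le j<K$, ladder $j$ has parameters $w_j$ and $H_j$, and is active on about an
$f_j$ fraction of the days, where
\[
f_j=\frac{\varphi^{3j}}{\sum_{k<K}\varphi^{3k}},\qquad
w_j=\lceil\varphi^jq'\rceil,\qquad n_j=\frac n{w_j}+\log n,\qquad
H_j=\Big\lceil\sqrt{f_jT/n_j}\Big\rceil.
\]
We have $(1-\varphi^3)\varphi^{3j}\le f_j\le\varphi^{3j}$ and
$n_j\le\varphi^{-j}(n/q'+\log n)$. Therefore
\begin{equation}\label{eq:rhoj}
\rho_j:=\sqrt{Tn_j/f_j}=O(\varphi^{-2j}\rho).
\end{equation}

\begin{algorithm}[ht]
\caption{\texttt{StackedLadders}}\label{alg:stack}
\begin{algorithmic}[1]
\State Initialize ladders $0,\dots,K-1$, with independent randomness
\For{$t=1,\dots,T$}
  \State $A^K_t\gets$ expert $1$
  \State For $j=K-1,\dots,0$: $A^j_t\gets$ the output of \Advise{} in ladder $j$, with reference $A^{j+1}_t$
  \State Draw $J_t$ independently, with $\Pr[J_t=j]=f_j$
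  \State Run \Learn{} in ladder $J_t$ only. Along with its queries, query and play
  $A^0_t$ if $q\ge2$. If $q=1$, play the expert that it queries.
\EndFor
\end{algorithmic}
\end{algorithm}

Ladder $j$ is \emph{active} on the days with $J_t=j$. On other days it gives advice,
but its state does not change. Let $i^*$ be a best expert for the original losses.
For an adviser $X$, put
\[
\Reg(X)=L(X)-L(i^*),\qquad
\Reg_j(X)=\sum_{t:J_t=j}\big(\ell_t(X_t)-\ell_t(i^*)\big),
\]
and let $r_j=\E\,\Reg(A^j)^+$.

\begin{lemma}\label{lem:boot}
For $0\le j\le K$ we have $r_j=O(\varphi^{-2j}\rho)$. Moreover, if $q=1$ and $Q_t$
denotes the expert played on day $t$, then $\E\,\Reg_j(Q)=O(\varphi^j\rho)$ for
$0\le j<K$.
\end{lemma}

\begin{proof}
Fix $j<K$. We first prove that
\begin{align}
r_j&\le(1-c)\,r_{j+1}+O(\rho_j),\label{eq:rec}\\
\E\,\Reg_j(Q)&\le f_jr_{j+1}+O(f_j\rho_j)\qquad\text{if }q=1.\label{eq:cost}
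\end{align}
If $f_jT<n_j$, then $\rho_j>T$ and both bounds are trivial. Assume that
$f_jT\ge n_j$.

Condition on $J_1,\dots,J_T$ and on all the randomness of ladders $j+1,\dots,K-1$.
This fixes the active days of ladder $j$ and its reference $A^{j+1}$. The randomness
of ladder $j$ is independent of what we have conditioned on, so
Theorem~\ref{thm:ladder} applies to its active days. Their expected number is
$f_jT$, and $\err$ is an affine function of this number. Hence
\[
\E\,\err=f_jT/H_j+H_jn_j\le3\sqrt{f_jTn_j}=3f_j\rho_j.
\]
Removing the conditioning gives
\begin{equation}\label{eq:active}
\E\,\Reg_j(A^j)^+\le(1-c)\,\E\,\Reg_j(A^{j+1})^++O(f_j\rho_j).
\end{equation}
If $q=1$ then $w_j=1$, and in the same way
$\E\,\Reg_j(Q)\le\E\,\Reg_j(A^{j+1})+O(f_j\rho_j)$.

Now let $X$ be $A^j$ or $A^{j+1}$. The expert $X_t$ is chosen before $J_t$ is drawn.
So $\Reg_j(X)-f_j\Reg(X)$ is a sum of martingale differences with total variance at
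most $f_jT$. It has mean zero, and its expected absolute value is at most
$\sqrt{f_jT}\le f_j\rho_j$. This proves \eqref{eq:cost}. Substituting into
\eqref{eq:active} and dividing by $f_j$ proves \eqref{eq:rec}.

By the choice of $K$, $r_K\le T\le\varphi^{-2K}\rho$. Since $(1-c)\varphi^{-2}$ is a
constant smaller than $1$, the bounds \eqref{eq:rhoj} and \eqref{eq:rec} give
$r_j=O(\varphi^{-2j}\rho)$ by downward induction. The second claim now follows from
\eqref{eq:rhoj}, \eqref{eq:cost} and $f_j\le\varphi^{3j}$.
\end{proof}

\section{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
We use Algorithm~\ref{alg:stack}. The active ladder makes at most $q'$ queries, so
there are at most $q$ queries per day. By Lemma~\ref{lem:space}, the space is
$\sum_{j<K}O(w_j+\log n)=O(q+\log n\log T)$ words.

If $q\ge2$, the algorithm plays $A^0$, and Lemma~\ref{lem:boot} bounds even the
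expected positive part of its regret by $O(\rho)$. If $q=1$, its expected regret is
$\sum_j\E\,\Reg_j(Q)=O(\rho)\sum_j\varphi^j=O(\rho)$. In either case, rounding the
losses to bits adds $O(\sqrt T)$. Since $q'\ge q/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first statement, apply Theorem~\ref{thm:queries} with
$q=\lfloor S/C'\rfloor$. Here $C'$ is a large constant, and $C$ is large compared
with $C'$.

For the second, let $k=\lceil\log_2(2/\beta)\rceil$, and run $k$ independent copies
of Algorithm~\ref{alg:stack} with $q=\lfloor S/(C'k)\rfloor\ge2$. We make all the
queries that the copies request, and use MWU to decide which copy to follow. This
takes $O(k(q+\log n\log T))$ words, which is at most $S$ for suitable $C'$ and $C$.
The copies are unaffected by which one we follow. For each copy, the positive part
of the regret has mean $O(\rho)$, where $\rho=O(\sqrt{T(nk/S+\log n)})$. By Markov's
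inequality and independence, some copy has regret $O(\rho)$ with probability at
least $1-2^{-k}\ge1-\beta/2$. By Lemma~\ref{lem:mwu}, and Azuma's inequality for the
rounding of the losses, we lose $O(\sqrt{T\log(k/\beta)})$ against the best copy
with probability at least $1-\beta/2$. As $S\le n$, this is within the claimed
bound.
\end{proof}

\begin{remark}\label{rem:small}
The proof of \eqref{eq:rec} works for any number $K$ of ladders. With $q=2$, it
gives expected regret at most $(1-c)^KT+O(\sqrt{nT})$ in $O(K\log n)$ words. So
$\omega(\log n)$ words are enough for regret $o(T)$ whenever $T=\omega(n)$.
\end{remark}

\begin{remark}
If $T$ is unknown, restarting on epochs of doubling length preserves the bounds of
Theorem~\ref{thm:queries}.
\end{remark}

\section{Lower Bound}

The following is the standard change-of-measure argument; compare
\cite{ACFS02,SBCA14,GL16}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
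It is enough to give random loss sequences, since averaging then yields a fixed one.
If all losses are independent fair bits, every algorithm has expected loss $T/2$.
The best expert has expected loss $T/2-\Omega(\min\{T,\sqrt{T\log n}\})$, by the
classical estimate for the minimum of $n$ independent binomials. This accounts for
the term $\log n$.

For the other term, let $x\ge1$ and $\epsilon=\frac18\min\{1,\sqrt{nx/(qT)}\}$.
Under $P$, all losses are independent bits, with mean $1/2-\epsilon$ for expert $1$
and $1/2$ for the others. Some expert $i\ne1$ is queried at most
$qT/(n-1)\le2qT/n$ times in expectation under $P$. Obtain $P'$ from $P$ by lowering
the mean of $i$ to $1/2-2\epsilon$. By the chain rule, the Kullback--Leibler
divergence between the laws of the algorithm's transcript under $P$ and under $P'$
is at most
\[
\frac{2qT}n\cdot\frac12\log\frac1{1-16\epsilon^2}
\le\frac{32\epsilon^2qT}n\le\frac x2.
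\]
Let $A$ be the event that expert $1$ is played on at most $T/2$ days. The
Bretagnolle--Huber inequality \cite[Theorem 14.2]{LS20} gives
$P(A)+P'(A^c)\ge\frac12e^{-x/2}$.

Let $\overline R\ge0$ be the sum, over all days, of the mean loss of the expert
played minus the smallest mean loss. We have $\overline R\ge\epsilon T/2$ on $A$
under $P$, and on $A^c$ under $P'$. So under one of the two distributions,
$\overline R\ge\epsilon T/2$ with probability at least $\frac14e^{-x/2}$. The
expected regret is at least $\E\overline R$, and taking $x=1$ proves the first
statement.

For the second, take $x=\log(1/\beta)$, so that $\epsilon^2T=nx/(64q)\ge32x$. By the
Azuma--Hoeffding inequality, the regret against the expert of smallest mean is less
than $\overline R-\epsilon T/4$ with probability at most
$e^{-\epsilon^2T/32}\le\beta$. The regret is therefore at least $\epsilon T/4$ with
probability at least $\sqrt\beta/4-\beta>\beta$.
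\end{proof}

\end{document}
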